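\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bbb}{\mathfrak b}
\newcommand{\ccc}{\mathfrak c}
\newcommand{\qq}{\mathfrak q}
\newcommand{\q}{^{[q]}}
\newcommand{\corn}{^{\langle q\rangle}}
\newcommand{\ux}{\underline{x}}
\newcommand{\RG}{\mathbf R\Gamma_{\m}}
\newcommand{\Lten}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Tight closure and linkage classes in local rings}
\author{Claude}
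\date{Autonomous unpublished manuscript}
\begin{abstract}
We attach to each ideal $I$ an ideal $\sigma(I)$ containing its linkage
class, and show that $\sigma(I)$ multiplies $I\omega:\tau(\omega)$ into
the tight closure of $I$. The ring need not be Gorenstein or
Cohen--Macaulay. We give versions in every characteristic and two
optimality theorems.
\end{abstract}
\maketitle

\section{Introduction}

The tight closure $I^*$ of an ideal, defined by Hochster and Huneke
\cite{HH1}, is hard to compute. The test ideal $\tau$ is often easier to
find, and it gives the upper bound $I^*\subset I:\tau$. Vraciu \cite{V}
discovered that linkage, in the sense of \cite{PS2}, controls the error
in this bound. If $R$ is a Gorenstein local ring of characteristic $p$,
$I$ is unmixed, and $\tilde I$ is the sum of the ideals in its linkage
class, then
\begin{equation}\label{old}
(\tilde I)^*\,(I:\tau)\subset I^*.
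\end{equation}
She suggested that a larger ideal than $\tilde I$ should work.

Our main result (Thm.~\ref{main}) supplies such an ideal and removes the
Gorenstein and unmixedness hypotheses. If $R$ is Cohen--Macaulay with a
canonical module, let $\sigma(I)$ consist of the elements $s$ such that
multiplication by $s$ on $R/I$ factors through a finitely generated
module of finite projective dimension. For other rings we allow a wider
class of modules (Def.~\ref{sigma}). We prove that
\begin{equation}\label{new}
\tilde I\subset\sigma(I)\qquad\text{and}\qquad
\sigma(I)^*\,\bigl(I\omega:_R\tau(\omega)\bigr)\subset I^*
\end{equation}
for every ideal $I$ of a reduced equidimensional local ring of
characteristic $p$ that is complete or $F$-finite. Here $\omega$ is the
canonical module and $\tau(\omega)$ is the parameter test module. We
also determine when the colon in \eqref{new} can be replaced by
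$I:\tau$; this covers the setting of \eqref{old}. For an $F$-finite
domain, $\sigma(I)$ even multiplies the colon into $IS$, where $S$ is
one module-finite extension that does not depend on $I$.

The enlargement matters already for hypersurfaces. In
Example~\ref{example} we have $\sigma(I)=I^*:(I:\tau)$, while $\sigma(I)$
is not contained in the radical of $\tilde I+\tau$.

Our tool is the \emph{corner submodule} $I\langle B\rangle$ of a module
$B$, modeled on the corner powers of \cite{V}. In Section~\ref{corner}
we show that $\sigma(I)\,I\langle B\rangle\subset IB$ for every complete
big Cohen--Macaulay module $B$. The proof does not use Frobenius, so
\eqref{new} has analogues in mixed characteristic and in characteristic
zero. One consequence is that the multiplier ideal of a normal
Gorenstein singularity contains its whole linkage class
(Cor.~\ref{zero}).

Section~\ref{sharp} limits further improvement. Over a Cohen--Macaulay
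ring with a canonical module, $\sigma(I)$ is exactly the largest ideal
for which the statement about corner submodules holds (Thm.~\ref{opt1}).
For a complete or $F$-finite Gorenstein domain, we find the largest
ideal that can replace $(\tilde I)^*$ in \eqref{old} over all finite
free Gorenstein local extension domains at once. For complete
intersections it has the same radical as $\sigma(I)$ (Thm.~\ref{opt2}).

Apart from \eqref{old}, the closest results we know concern ideals with
$\sigma(I)=R$. In Gorenstein rings, $I^*=I:\tau$ holds for parameter
ideals \cite[Cor.~4.2]{Hu} and for ideals of finite projective dimension
\cite[Thm.~1]{V}. Tight closure is plus closure for parameter ideals
\cite{Sm1} and in finite phantom projective dimension \cite{Ab}.
Epstein, McDonald, R.G. and Schwede \cite[Appendix]{EMRS} treat
quotients $R/I$ presented by a complex satisfying the standard
conditions on rank and height. For these they express several
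characteristic zero closures, and tight closure modulo $p\gg0$, through
the multiplier module. Our contribution is a bound for arbitrary ideals,
together with its optimality. The ideal $\sigma(I)$ is a variant of the
stable annihilator studied in \cite{Es}. Its behavior under linkage
reflects the known invariance of Cohen--Macaulay approximations under
even linkage \cite{YI,Pu}.

\section{Preliminaries}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d$, $E$ is
the injective hull of $R/\m$, and $H=H^d_\m(R)$. A \emph{parameter
ideal} is generated by a full system of parameters. Complete means
$\m$-adically complete and separated. We write $G^\vee=\Hom_R(G,R)$, and
we count the zero module as maximal Cohen--Macaulay. In characteristic
$p$ we put $q=p^e$, and $F^e_*R$ is $R$ with $r$ acting as $r^q$.

For a system of parameters $\ux$, let $[v/\ux]$ be the image of
$v\in R/(\ux)$ in $H=\varinjlim R/(x_1^t,\dots,x_d^t)$. Since every
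ideal $I$ is finitely generated,
\begin{equation}\label{classes}
0:_HI=\{\,[v/\ux]\ :\ \ux\text{ a system of parameters},\ v\in(\ux):I\,\}.
\end{equation}

\begin{definition}
Let $R$ have characteristic $p$, and let $R^0$ be the complement of the
union of its minimal primes. Then $u\in I^*$ if there is $c\in R^0$ with
$cu^q\in I\q$ for all large $q$. The \emph{test ideal} is
$\tau=\bigcap_I(I:I^*)$, and its members in $R^0$ are the \emph{test
elements}. We put
\[
I^\sharp=\bigcap_{\aaa}\ \aaa^*:(\aaa:I),
\]
where $\aaa$ runs over all parameter ideals.
\end{definition}

Directly from the definitions, $\tau\,(I^*)\q\subset I\q$ and
$I^*\subset I^\sharp$, and $\aaa^\sharp=\aaa^*$ for parameter ideals.

\begin{definition}
A local ring of characteristic $p$ satisfies (T) if it has a test
element that kills $H^i_\m(R)$ for all $i<d$.
\end{definition}

A Cohen--Macaulay ring with a test element satisfies (T). So does every
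excellent reduced equidimensional local ring. Indeed, choose $c\in R^0$
with $R_c$ regular. A power of $c$ is a test element
\cite[Thm.~6.1]{HH2}. As $\widehat R$ is equidimensional and
$\widehat R_c$ is regular, local duality shows that a power of $c$ kills
$H^i_\m(R)$ for $i<d$.

\begin{note}\label{matlis}
Suppose that $R$ has a canonical module $\omega$, so $H=\Hom(\omega,E)$.
Then $0:_HI=\Hom(\omega/I\omega,E)$. Hence, for a submodule
$T\subset\omega$,
\begin{equation}\label{dual}
u\in I\omega:_RT\iff\text{every element of }u\,(0:_HI)\text{ vanishes on }T.
\end{equation}
Now let $R$ be reduced, equidimensional, of characteristic $p$, and
complete or $F$-finite. We use two standard facts \cite{Sm1,Sm2,BST}.
The elements of $H$ vanishing on the parameter test module
$\tau(\omega)\subset\omega$ form the tight closure $0^*_H$. Also,
$[v/\ux]\in0^*_H$ if and only if $v\in(\ux)^*$. With \eqref{classes} and
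\eqref{dual} these give
\[
I^\sharp=\{u: u\,(0:_HI)\subset 0^*_H\}=I\omega:_R\tau(\omega).
\]
\end{note}

\begin{definition}
A \emph{linking ideal} of grade $g$ is a proper ideal $\aaa$ of grade
$g$ and finite projective dimension with $\Ext^g_R(R/\aaa,R)\cong
R/\aaa$. Ideals $I$ and $J$ are \emph{directly linked} by $\aaa$ if
$J=\aaa:I$ and $I=\aaa:J$. The \emph{linkage class} of $I$ consists of
$I$ and the ideals reached from it by chains of direct links of one
fixed grade. Its sum is $\tilde I$.
\end{definition}

Regular sequences generate linking ideals. In a Gorenstein ring, every
Gorenstein ideal of finite projective dimension is a linking ideal, so
all the links used in \cite{V} are allowed.

\begin{definition}\label{sigma}
A complex $G\colon 0\to G_n\to\dots\to G_0\to0$ of finitely generated
free modules is \emph{admissible} if $\dim H^i(G^\vee)\le d-i$ for all
$i$, where the zero module has dimension $-\infty$. A module is
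\emph{admissible} if it is $H_0$ of such a complex.

Let $\sigma(I)$ be the set of $s\in R$ such that multiplication by $s$
on $R/I$ factors through an admissible module. Define $\sigma_0(I)$ in
the same way, using finitely generated modules of finite projective
dimension.
\end{definition}

\begin{note}\label{basic}
Both classes of modules are closed under finite direct sums, so
$\sigma(I)$ and $\sigma_0(I)$ are ideals. A finite free resolution of a
module $Y$ is admissible, because $\Ext^i(Y,R)_P\neq0$ forces
$i\le\operatorname{depth}R_P\le d-\dim R/P$. Thus
\[
I\subset\sigma_0(I)\subset\sigma(I).
\]
The Koszul complex on a system of parameters is admissible, so
$\sigma(\aaa)=R$ for parameter ideals. If $\bbb$ has finite projective
dimension, the maps $R/I\to R/\bbb\to R/I$ show that
\begin{equation}\label{product}
(\bbb:I)(I:\bbb)\subset\sigma_0(I).
\end{equation}
\end{note}

\section{Corner submodules}\label{corner}

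In this section the characteristic is arbitrary. We define corner
submodules and show that $\sigma(I)$ multiplies them into the extension
of $I$.

\begin{definition}
The \emph{corner submodule} of $I$ in an $R$-module $B$ is
\[
I\langle B\rangle=\bigcap_\aaa\ \aaa B:_B(\aaa:I),
\]
where $\aaa$ runs over all parameter ideals. For $B=F^e_*R$ this is the
ideal $I\corn=\bigcap_\aaa\aaa\q:(\aaa:I)\q$.
\end{definition}

\begin{note}\label{cornerH}
By \eqref{classes}, each $b\in I\langle B\rangle$ satisfies
\begin{equation}\label{kill}
\eta\otimes b=0\ \text{ in }H\otimes B=H^d_\m(B)\quad\text{for all }\eta\in0:_HI.
\end{equation}
The converse holds if every system of parameters is $B$-regular, since
then the maps $B/\aaa B\to H\otimes B$ are injective. If $R$ is
Gorenstein and $\aaa\subset I$ is a parameter ideal, then
$0:_HI=(\aaa:I)/\aaa$. So for $\m$-primary $I$ in a Gorenstein ring,
$I\corn$ is the corner power of \cite{V}.
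\end{note}

We work in the derived category $D(R)$, and write $X^{<j}$ and
$X^{\ge j}$ for cohomological truncations.

\begin{lemma}\label{trunc}
Let $f\colon X\to X'$ be a morphism in $D(R)$. If $H^i(X)=0$ for $i>j$
and $H^j(f)=0$, then $f$ factors through $(X')^{<j}$.
\end{lemma}
\begin{proof}
We have $\Hom_{D(R)}(X,(X')^{\ge j})=\Hom_R(H^j(X),H^j(X'))$. So the
composite $X\to X'\to(X')^{\ge j}$ is zero, and the truncation triangle
gives the factorization.
\end{proof}

\begin{lemma}\label{complete}
Let $C$ be a bounded complex of finitely generated free modules, and let
$B$ be a bounded complex with complete cohomology modules. If
$z\colon C\to B$ is a morphism in $D(R)$ with $\RG(z)=0$, then $z=0$.
\end{lemma}
\begin{proof}
For $f\in\m$ and a module $N$, the complex $\mathbf R\!\Hom(R_f,N)$ is
represented by the endomorphism $(a_n)\mapsto(a_n-fa_{n+1})$ of
$\prod_{n\geq0}N$. This map is bijective if $N$ is complete. Hence
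$\mathbf R\!\Hom(R_f,B)=0$.

The \v Cech complex shows that the cone $U$ of $\RG C\to C$ is
isomorphic to a bounded complex of finite sums of modules $R_f$ with
$f\in\m$. Therefore $\Hom_{D(R)}(U,B)=0$. The composite $\RG C\to C\to B$
factors through $\RG(z)$, so it vanishes. Thus $z$ factors through $U$
and is zero.
\end{proof}

All our containments come from the next statement.

\begin{proposition}\label{key}
Let $\theta\colon B\to B'$ be a morphism in $D(R)$ between bounded
complexes. Assume that $B'$ has complete cohomology modules and that the
composite
\[
(\RG B)^{<d}\longrightarrow\RG B\longrightarrow\RG B'
\]
is zero. Let $b\in H^0(B)$, viewed as a morphism $R\to B$, and suppose
that $H^d_\m(b)\colon H\to H^d_\m(B)$ vanishes on $0:_HI$. Then
$\sigma(I)$ kills $1\otimes\theta(b)\in H^0(R/I\Lten B')$.
\end{proposition}
\begin{proof}
Let $s\in\sigma(I)$. There are an admissible complex $G$, an element
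$y\in H_0(G)$ with $Iy=0$, and a map $\beta\colon H_0(G)\to R/I$ with
$\beta(y)=s+I$. For every complex $N$ there is a natural $R$-linear
identification
\[
H^0(G\otimes N)=\Hom_{D(R)}(G^\vee,N).
\]
So $y$ is a morphism $G^\vee\to R$ killed by $I$. Consequently the image
of $H^d_\m(y)\colon H^d_\m(G^\vee)\to H$ lies in $0:_HI$, and
$H^d_\m(b\circ y)=0$.

Admissibility and Grothendieck vanishing give $H^i_\m(H^j(G^\vee))=0$
for $i+j>d$. Thus $\RG(G^\vee)$ has no cohomology above degree $d$. By
Lemma~\ref{trunc}, $\RG(b\circ y)$ factors through $(\RG B)^{<d}$. Hence
$\RG(\theta\circ b\circ y)=0$, and Lemma~\ref{complete} gives
$\theta\circ b\circ y=0$.

This says that $y\otimes\theta(b)=0$ in $H^0(G\otimes B')$. The morphism
$G\to H_0(G)\to R/I$ given by $\beta$ sends that element to
$s(1\otimes\theta(b))$.
\end{proof}

\begin{theorem}\label{essential}
Let $I$ be an ideal of a Noetherian local ring $R$ of dimension $d$.

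a) Let $B_0\to B_1\to\dots\to B_d$ be maps of $R$-modules, each inducing
zero on $H^i_\m$ for all $i<d$. If $b\in B_0$ satisfies \eqref{kill},
then the image of $\sigma(I)\,b$ in the completion $\widehat{B_d}$ lies
in $I\widehat{B_d}$.

b) Let $B$ be a complete or finitely generated module with $H^i_\m(B)=0$
for $i<d$. Then
\[
\sigma(I)\,I\langle B\rangle\subset IB .
\]
\end{theorem}
\begin{proof}
a) By Lemma~\ref{trunc} and induction on $j$, the morphism
$(\RG B_0)^{<d}\to\RG B_j$ factors through $(\RG B_j)^{<d-j}$. For $j=d$
this truncation is zero. Apply Prop.~\ref{key} to $B_0\to\widehat{B_d}$.

b) Take every map in a) to be the identity of $B$. In both cases
$B/IB\to\widehat B/I\widehat B$ is injective.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $R$ be a local ring of characteristic $p$ satisfying {\rm(T)}, for
instance an excellent reduced equidimensional local ring.

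a) For every ideal $I$ we have $\tilde I\subset\sigma(I)$ and
\[
\sigma(I)^*\,I^\sharp\subset I^*.
\]

b) If $R$ is reduced, equidimensional, and complete or $F$-finite, then
for every ideal $I$
\[
\sigma(I)^*\,\bigl(I\omega:_R\tau(\omega)\bigr)\subset I^*.
\]

c) The containment $\sigma(I)^*(I:\tau)\subset I^*$ holds for all ideals
$I$ if and only if $\aaa^*=\aaa:\tau$ for all parameter ideals $\aaa$.
This is the case if $R$ is as in b) and $\omega\cong R$.

d) If $R$ is an $F$-finite domain, there is a module-finite extension
domain $S$ such that $\sigma(I)\,I^\sharp\subset IS$ for all ideals $I$.
\end{theorem}

The proof of \eqref{old} in \cite{V} starts from the equality
$\aaa^*=\aaa:\tau$ in a Gorenstein ring. So a) and c) contain that
theorem.

To prove Thm.~\ref{main} we apply Thm.~\ref{essential} to $F^e_*R$ and
to a tower of finite extensions. The remaining ingredient is that
$\sigma_0$ does not change under a double link, and we begin with this.

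\begin{lemma}\label{extension}
Let $0\to M\to M'\to Q\to0$ be an exact sequence of finitely generated
modules, with $Q$ of finite projective dimension, and let $s\in R$.
Multiplication by $s$ on $M$ factors through a finitely generated module
of finite projective dimension if and only if multiplication by $s$ on
$M'$ does.
\end{lemma}
\begin{proof}
Suppose that $s$ factors as $M\to Y\xrightarrow{\beta}M$, with $Y$ of
finite projective dimension. Let $Y'$ be the pushout of
$M'\leftarrow M\to Y$. It is an extension of $Q$ by $Y$, so it has
finite projective dimension. The maps $s\colon M'\to M'$ and
$\beta\colon Y\to M\subset M'$ agree on $M$. They induce a map
$Y'\to M'$ whose composite with $M'\to Y'$ is $s$.

Conversely, suppose that $s$ factors as
$M'\xrightarrow{\alpha}Y'\xrightarrow{\beta}M'$, with $Y'$ of finite
projective dimension. Adding a free summand to $Y'$, we may assume that
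$\beta$ is onto. Then $Y=\beta^{-1}(M)$ has finite projective dimension,
because $Y'/Y\cong Q$. Since $\alpha(M)\subset Y$, multiplication by $s$
on $M$ factors through $Y$.
\end{proof}

\begin{proposition}\label{linkage}
Let $R$ be any Noetherian local ring. If $I$ and $K$ are directly linked
to $J$ by linking ideals of the same grade, then
$\sigma_0(I)=\sigma_0(K)$. Consequently $\tilde I\subset\sigma_0(I)$ for
every ideal $I$.
\end{proposition}
\begin{proof}
Write $I=\aaa:J$ and $K=\bbb:J$, with $\aaa$ and $\bbb$ linking ideals
of grade $g$. As in \cite{V}, we compare both with an ideal
$\ccc\subset\aaa\cap\bbb$ generated by a regular sequence of length $g$.
Put $L=\ccc:J$. By \cite[Lemma~1.2.4]{BH},
\[
(\ccc:\aaa)/\ccc\cong\Ext^g_R(R/\aaa,R)\cong R/\aaa .
\]
So there is an injection $\delta\colon R/\aaa\to R/\ccc$ whose image is
the annihilator of $\aaa$. Its cokernel $Q$ has finite projective
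dimension. Since $\aaa\subset J$, the map $\delta$ identifies the
annihilators of $J$ in the two modules, which are $I/\aaa$ and $L/\ccc$.
We obtain an exact sequence
\[
0\longrightarrow R/I\longrightarrow R/L\longrightarrow Q\longrightarrow0 .
\]
Lemma~\ref{extension} gives $\sigma_0(I)=\sigma_0(L)$. In the same way
$\sigma_0(K)=\sigma_0(L)$.

Now let $I=I_0,I_1,I_2,\dots$ be a chain of direct links. Then
$\sigma_0(I_{2j})=\sigma_0(I)$ for all $j$. This ideal contains $I_{2j}$,
and it contains $I_{2j+1}$ by \eqref{product}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
a) The first containment follows from Prop.~\ref{linkage}. Let $c$ be a
test element as in (T), let $u\in I^\sharp$, and let $s\in\sigma(I)$.
For each parameter ideal $\aaa$ we have $u(\aaa:I)\subset\aaa^*$, so
$cu^q(\aaa:I)\q\subset\aaa\q$. Hence $cu^q\in I\corn$.

Apply Thm.~\ref{essential}a) with $b=cu^q$, with every $B_j=F^e_*R$, and
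with every map equal to $r\mapsto cr$. These maps are zero on
$H^i_\m(F^e_*R)=F^e_*H^i_\m(R)$ for $i<d$. We get
\[
c^{d+1}(su)^q\in I\q\widehat R\cap R=I\q\qquad\text{for all }q.
\]
Thus $\sigma(I)I^\sharp\subset I^*$, and
$\sigma(I)^*I^\sharp\subset(\sigma(I)I^\sharp)^*\subset I^*$.

b) Combine a) with Note~\ref{matlis}.

c) The condition is necessary because $\sigma(\aaa)=R$. If it holds, then
\[
(I:\tau)(\aaa:I)\subset\aaa:\tau=\aaa^*
\]
for every parameter ideal $\aaa$. So $I:\tau\subset I^\sharp$, and a)
applies. Now let $R$ be as in b), with $\omega=R$. Then
$I^*\subset I^\sharp=I:\tau(\omega)$ for all $I$, so
$\tau(\omega)\subset\tau$. Therefore
$\aaa^*\subset\aaa:\tau\subset\aaa:\tau(\omega)=\aaa^\sharp=\aaa^*$.

d) By \cite[Thm.~3.2]{BST} there is a module-finite extension domain
$S_0$ such that evaluation at $1$, $\Hom_R(S_0,\omega)\to\omega$, has
image $\tau(\omega)$. Dually, $H\to H\otimes S_0$ has kernel $0^*_H$. By
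Note~\ref{matlis}, each $u\in I^\sharp$ satisfies \eqref{kill} as an
element of $S_0$.

Being $F$-finite, $R$ is a quotient of a regular local ring
\cite[Remark~13.6]{Ga}. So by \cite[Thm.~2.1]{HL}, every module-finite
extension domain $S_j$ of $R$ has a module-finite extension domain
$S_{j+1}$ such that $H^i_\m(S_j)\to H^i_\m(S_{j+1})$ is zero for all
$i<d$. Put $S=S_d$; it does not depend on $I$. Thm.~\ref{essential}a)
gives $\sigma(I)u\subset I\widehat S\cap S=IS$.
\end{proof}

It is shown in \cite{V} that an unmixed tightly closed ideal containing
$\tau$ in a Gorenstein ring contains its linkage class. Part d) weakens
the hypotheses on both the ring and the ideal.

\begin{corollary}
Let $R$ and $S$ be as in Thm.~\ref{main}d). If
$\tau(\omega)\subset I\omega$, then
$\tilde I\subset\sigma(I)\subset IS\cap R$. If moreover $I$ is
contracted from $S$, it contains every ideal in its linkage class.
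\end{corollary}
\begin{proof}
Here $I^\sharp=R$ by Note~\ref{matlis}.
\end{proof}

The next corollary holds in every characteristic. It uses the test
modules of big Cohen--Macaulay algebras studied in \cite{MS}; see also
\cite{PRG}.

\begin{corollary}
Let $R$ be a complete local domain and $B$ a complete big
Cohen--Macaulay $R$-algebra. Let $\tau_B(\omega)\subset\omega$ be the
common kernel of the elements of $\ker(H\to H\otimes B)$. Then for every
ideal $I$
\[
\tilde I\,\bigl(I\omega:_R\tau_B(\omega)\bigr)\subset
\sigma(I)\,\bigl(I\omega:_R\tau_B(\omega)\bigr)\subset IB\cap R .
\]
\end{corollary}
\begin{proof}
By Matlis duality, the elements of $H$ vanishing on $\tau_B(\omega)$
form $\ker(H\to H\otimes B)$. By \eqref{dual}, the image in $B$ of any
element of the colon satisfies \eqref{kill}. Apply
Thm.~\ref{essential}a) with identity maps, and Prop.~\ref{linkage}.
\end{proof}

In characteristic zero we use a resolution of singularities in place of
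$B$, as is done in \cite{EMRS}. A bar denotes integral closure.

\begin{corollary}\label{zero}
Let $R$ be a normal local domain essentially of finite type over a field
of characteristic zero, and let $W\to\operatorname{Spec}R$ be a
resolution of singularities. Then for every ideal $I$
\[
\sigma(I)\,\bigl(I\omega:_R\Gamma(W,\omega_W)\bigr)\subset\overline I .
\]
If $\omega\cong R$, every integrally closed ideal $I$ containing the
multiplier ideal $\mathcal J$ of $R$ satisfies $\tilde I=\sigma(I)=I$.
This applies in particular to $I=\mathcal J$.
\end{corollary}
\begin{proof}
Let $B=\mathbf R\Gamma(W,\mathcal O_W)$. By Grauert--Riemenschneider
vanishing and duality, $H^i_\m(B)=0$ for $i<d$, and $H\to H^d_\m(B)$ is
the Matlis dual of $\Gamma(W,\omega_W)\subset\omega$. Let $u$ lie in the
colon and $s\in\sigma(I)$. By \eqref{dual}, Prop.~\ref{key} applies to
$b=u$ and $B'=B\otimes\widehat R$. By faithful flatness, $su$ maps to
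zero in $H^0(R/I\Lten B)$.

Let $V$ be a valuation ring between $R$ and its fraction field. By
properness, $R\to V$ factors through $B$ in $D(R)$. So $su\in IV$ for
all such $V$, which means $su\in\overline I$. If $\omega=R$, then
$\Gamma(W,\omega_W)=\mathcal J$, and multiplier ideals are integrally
closed. The remaining assertions follow from Prop.~\ref{linkage}.
\end{proof}

We now compare Thm.~\ref{main} with \eqref{old} in a case where
everything can be computed. In this example $\tilde I$ is formed with
the links of \cite{V}.

\begin{example}\label{example}
Let $k$ be a field of characteristic $p$, and put
\[
R=k[[x,y,z,t_1,\dots,t_4]]/(xy),\quad w=x+y,\quad
\qq=(t_1,t_2)\cap(t_3,t_4),\quad I=(x^2,zw)+\qq .
\]
The rings $R/(x)$ and $R/(y)$ are regular, so $J^*=(J,x)\cap(J,y)$ for
every ideal $J$. Thus $x,y\in\tau$. As $x\in(w)^*$ and $(w):x=(x,y)$, we
get $\tau=(x,y)$.

In the variables $x,w,z,t_i$, the preimage of $I$ in the power series
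ring is the monomial ideal
\[
(x^2,xw,zw)+\qq=(x^2,w,t_1,t_2)\cap(x^2,w,t_3,t_4)\cap(x,z,t_1,t_2)\cap(x,z,t_3,t_4).
\]
So $I$ is unmixed. Computing with monomials gives
\[
I:\tau=(x,yz)+\qq,\qquad I^*=(x^2,xz,yz)+\qq,\qquad I^*:(I:\tau)=(x,y,z)+\qq .
\]
The ideal $\qq$ is extended from $k[[t_1,\dots,t_4]]$, and $zw$ is a
nonzerodivisor modulo $\qq$. Hence $(w)+\qq\supset I$ and
$(zw)+\qq\subset I$ have finite projective dimension. By
\eqref{product}, the first gives $x,z\in\sigma(I)$ and the second gives
$y\in\sigma(I)$. With Thm.~\ref{main} we conclude that
\[
\sigma(I)=(x,y,z)+\qq=I^*:(I:\tau).
\]

Let $P=(x,y,t_1,\dots,t_4)$. The ring $(R/I)_P$ has dimension two and
disconnected punctured spectrum, so it is nonzero and not
Cohen--Macaulay. This property passes from an ideal $J$ to its link $J'$
by a Gorenstein ideal $\aaa$. Indeed, if $(R/J')_P$ were zero, then
$J_P=\aaa_P$; and if it were Cohen--Macaulay, then $(R/J)_P$ would be
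too \cite[Prop.~1.3]{PS2}. Therefore $\tilde I+\tau\subset P$. No power
of $z\in\sigma(I)$ lies in $(\tilde I+\tau)^*$.
\end{example}

\section{Optimality}\label{sharp}

We first show that Thm.~\ref{essential}b) is exact over Cohen--Macaulay
rings.

\begin{theorem}\label{opt1}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$,
and let $I$ be an ideal. There are a maximal Cohen--Macaulay module $B$
and an element $b\in I\langle B\rangle$ with
\[
IB:_Rb=\sigma(I)=\sigma_0(I).
\]
A prime $P$ contains $\sigma(I)$ if and only if $(R/I)_P$ has infinite
projective dimension over $R_P$.
\end{theorem}
\begin{proof}
By Auslander and Buchweitz \cite{AB} there is an exact sequence of
finitely generated modules
\begin{equation}\label{hull}
0\longrightarrow\omega/I\omega\longrightarrow Z\longrightarrow X\longrightarrow0
\end{equation}
with $Z$ of finite injective dimension and $X$ maximal Cohen--Macaulay.
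By Sharp \cite{Sh}, $Y=\Hom(\omega,Z)$ has finite projective dimension,
and evaluation $Y\otimes\omega\to Z$ is an isomorphism. Let $y\in Y$ be
the map $\omega\to\omega/I\omega\to Z$. Then $Iy=0$.

Choose a finite free presentation
$G_1\xrightarrow{\partial}G_0\to Y\to0$ and a lift $g\in G_0$ of $y$.
Put $\psi=(g,\partial)\colon R\oplus G_1\to G_0$ and
$L=\ker(\psi\otimes\omega)$. The sequence
\[
0\to L\to(R\oplus G_1)\otimes\omega\xrightarrow{\psi\otimes\omega}
G_0\otimes\omega\to X\to0
\]
is exact. By the depth lemma, $L$ and the image of $\psi\otimes\omega$
are maximal Cohen--Macaulay, so the sequence stays exact under
$\Hom(-,\omega)$. Hence the maximal Cohen--Macaulay module
$B=\Hom(L,\omega)$ is the cokernel of
$\psi^\vee\colon G_0^\vee\to R\oplus G_1^\vee$. Let $b\in B$ be the class
of $(1,0)$.

As a map $L\to\omega$, the element $b$ is the first projection, and its
image lies in $\ker y=I\omega$. For a parameter ideal $\aaa$ it follows
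that $(\aaa:I)b\subset\Hom(L,\aaa\omega)=\aaa B$, the equality being
\cite[Prop.~3.3.3]{BH}. So $b\in I\langle B\rangle$, and
$\sigma(I)\subset IB:b$ by Thm.~\ref{essential}b).

Conversely, let $sb\in IB$. Then there is $\mu\in G_0^\vee$ with
$(s,0)\equiv(\mu(g),\mu\partial)$ modulo $I$. So $\mu$ induces a map
$Y\to R/I$ taking $y$ to $s+I$. Composing with the map $R/I\to Y$,
$1\mapsto y$, shows that $s\in\sigma_0(I)$. Since
$\sigma_0(I)\subset\sigma(I)$, the three ideals agree.

The sequence \eqref{hull} keeps its properties under localization, so
$\sigma(I)_P=IB_P:b=\sigma_0(I_P)$. This is the unit ideal exactly when
$(R/I)_P$ is a direct summand of a module of finite projective
dimension.
\end{proof}

For tight closure in one fixed ring, $\sigma(I)^*$ cannot always be the
best multiplier: if $\tau=R$, every element works. But both $\tilde I$
and $\sigma(I)$ continue to work after a flat extension of Gorenstein
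domains. We therefore look for the largest ideal with that property.

\begin{definition}
Let $R$ be a Gorenstein local domain of characteristic $p$ that is
complete or $F$-finite. Let $\lambda(I)$ be the ideal of all $s\in R$
such that
\[
s\,(IS:_S\tau_S)\subset(IS)^*
\]
for every Gorenstein local domain $S$ that is a finite free $R$-algebra.
Here $\tau_S$ is the test ideal of $S$.
\end{definition}

\begin{theorem}\label{opt2}
Let $R$ be as in the definition, and let $I$ be an ideal.

a) We have
$\sigma(I)^*\subset\lambda(I)=\{s\in R:\ \tau s^qI\corn\subset I\q\text{ for all }q>1\}$.

b) If $R$ is the quotient of a regular local ring of characteristic $p$
by a regular sequence, then
\[
\sigma(I)^*\subset\lambda(I)\subset\sqrt{\sigma(I)} .
\]
\end{theorem}

For b) we need a variant of Miller's criterion \cite{Mi} for finite
projective dimension. The proof combines Dutta's filtration argument
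\cite{Du} with a length estimate in the manner of Seibert \cite{Se}. If
$L$ is a resolution of $X$ by finitely generated free modules, let
$F^eL$ be obtained by raising its matrix entries to the $q$th power. Put
\[
T_q(N)=H_1(F^eL\otimes_RN).
\]
Restricting scalars along the $e$th Frobenius map turns $T_q(N)$ into
$\Tor_1^R(X,F^e_*N)$.

\begin{lemma}\label{rigid}
Let $R=A/(f_1,\dots,f_n)$, where $A$ is a regular local ring of
characteristic $p$ and the $f_i$ form a regular sequence. Let $X$ be a
maximal Cohen--Macaulay module that is free on the punctured spectrum.
If one nonzerodivisor $c$ kills $T_q(R)$ for all $q>1$, then $X$ is free.
\end{lemma}
\begin{proof}
Let $\Omega$ be the kernel of $L_0\to X$. Some power $\m^r$ kills
$\Ext^1(X,\Omega)$. For $x\in\m^r$, multiplication by $x$ on $X$ then
factors through $L_0$. So $x$ kills $\Tor_1(X,-)$, and $x^q$ kills
$T_q(N)$ for every $N$.

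We claim that $\ell(T_q(N))=O(q^{\dim N})$ for each finitely generated
$N\ne0$. The length is finite and subadditive in $N$, so we may take
$N=R/P$ with $P$ prime. If $P=\m$, it is at most the rank of $L_1$.
Otherwise choose a nonunit $x\in\m^r\setminus P$. Since $x^q$ is regular
on $N$ and kills $T_q(N)$, the module $T_q(N)$ embeds in $T_q(N/x^qN)$.
The latter has length at most $q\,\ell(T_q(N/xN))$, and the claim
follows by induction on the dimension.

Put $h(q)=\ell(T_q(R))$. For $q>1$ the hypothesis embeds $T_q(R)$ in
$T_q(R/cR)$. Hence $h(q)=O(q^{d-1})$.

The Frobenius functor of $A$ is exact and multiplies lengths by
$p^{d+n}$. It takes $F^eL$ to a complex $L'$ of free modules over
$R'=A/(f_1^p,\dots,f_n^p)$ with $L'\otimes_{R'}R=F^{e+1}L$. The ring $R'$
has a filtration with $p^n$ factors, each isomorphic to $R$. Therefore
\[
p^{d+n}h(q)=\ell(H_1(L'))\le p^n\,h(pq).
\]
So $h(q)/q^d$ is nondecreasing. It tends to zero, so $h(p)=0$, that is,
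$\Tor_1^R(X,F_*R)=0$. Over a complete intersection this forces $X$ to
have finite projective dimension, by the theorem of Avramov and Miller
\cite{AM}. Being maximal Cohen--Macaulay, $X$ is free.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{opt2}]
If $R$ is a field, all the ideals in question equal $R$. Assume $d>0$,
and fix $0\neq c\in\tau$.

a) Call the set on the right $\Lambda$. Thm.~\ref{essential}a), applied
to the identity of $F^e_*R$, gives $\sigma(I)\q I\corn\subset I\q$. If
$s\in\sigma(I)^*$, then $\tau s^q\subset\sigma(I)\q$, so $s\in\Lambda$.

Let $s\in\Lambda$, let $S$ be as in the definition of $\lambda(I)$, and
let $u\in IS:\tau_S$. For a parameter ideal $\aaa$ of $R$,
Thm.~\ref{main}c) gives $u(\aaa:I)\subset\aaa S:\tau_S=(\aaa S)^*$.
Extension to the finite free algebra $S$ commutes with colons and with
arbitrary intersections. Hence $\tau_Su^q\subset I\corn S$, and
$c\,\tau_S(su)^q\subset I\q S$ for all $q>1$. Thus $su\in(IS)^*$, and
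$\Lambda\subset\lambda(I)$.

Conversely, let $s\in\lambda(I)$, $q>1$ and $0\ne f\in I\corn$. We must
show that $\tau s^qf\subset I\q$. The fraction field $K$ of $R$ has a
nontrivial discrete valuation, so it is not perfect, and there is
$t\in\m\setminus K^p$. Replacing $f$ by $(1+t)f$ if necessary, we may
assume that $f\notin K^p$. Then
\[
S=R[z]/(z^q-f)
\]
is a Gorenstein domain, finite and free over $R$. It is local because
$S^q\subset R$.

Let $\aaa$ be a parameter ideal of $R$ and $v\in\aaa:I$. Then
$(vz)^q=v^qf\in\aaa\q$, so $vz\in(\aaa S)^*$. Using flatness and duality
in the Artinian Gorenstein ring $R/\aaa$, we get
\[
\tau_Sz\subset\aaa S:_S(\aaa:I)=\bigl(\aaa:(\aaa:I)\bigr)S=(I+\aaa)S .
\]
By Krull's intersection theorem, $z\in IS:\tau_S$. So $sz\in(IS)^*$:
there is $0\neq a\in S$ with $a(sz)^{q'}\in I^{[q']}S$ for all large
$q'$. Taking $q$th powers gives $a^q(s^qf)^{q'}\in I^{[qq']}$ in $R$.
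Hence $s^qf\in(I\q)^*$, and $\tau s^qf\subset I\q$.

b) With $\omega=R$, the sequence \eqref{hull} reads
$0\to R/I\to Y\to X\to0$, where $1\mapsto y$. Since $Y$ has finite
projective dimension, $\Tor_1^R(Y,F^e_*R)=0$ by \cite[Thm.~I.1.7]{PS1}.
Therefore
\[
T_q(R)\cong\{f\in R:\ y\otimes f=0\text{ in }Y\otimes F^e_*R\}/I\q .
\]
The module $H$ is injective, so each $\eta\in0:_HI$ is the image of $y$
under a map $Y\to H$. Thus $y\otimes f=0$ implies \eqref{kill}, and then
$f\in I\corn$ by Note~\ref{cornerH}. So $T_q(R)$ embeds in $I\corn/I\q$.
By a), $cs^q$ kills $T_q(R)$ for all $s\in\lambda(I)$ and $q>1$.

Suppose that $s\in\lambda(I)$ lies outside a minimal prime $P$ of
$\sigma(I)$. For any prime $Q$, the module $X_Q$ is free if and only if
$(R/I)_Q$ has finite projective dimension. By Thm.~\ref{opt1}, $X_P$ is
therefore free on the punctured spectrum of $R_P$, but not free. Since
$s$ is a unit in $R_P$, the element $c$ kills $T_q(R)_P$ for all $q>1$.
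This contradicts Lemma~\ref{rigid} over $R_P$.
\end{proof}

\begin{note}
The ideal $\lambda(I)$ is tightly closed, so in Thm.~\ref{opt2}b) it is
natural to ask whether $\lambda(I)=\sigma(I)^*$. The theorem gives this
equality whenever $\sigma(I)^*$ is radical. We do not know whether it
holds for every ideal of a complete intersection.
\end{note}

\end{document}
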